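\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\hat{\Sigma}_{n}}
\newcommand{\tm}{\tilde{\mu}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\HN}{\bar{\mathcal H}_{n}(N)}

\begin{document}

\title{Optimal model averaging of nonlinear estimators\\ in regression models with time series errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $M$ estimators of a regression function are computed from one sample whose errors form a Gaussian time series with unknown covariance matrix. We assume only that each estimator is a $\kappa$-Lipschitz function of the responses. This holds with $\kappa=1$, whatever the design, for every generalized least squares estimator with a convex penalty or constraint. We introduce a self-consistent validation criterion which estimates the losses of all weighted averages simultaneously, with an error that depends on the sample size $n$ only through the cost of covariance estimation. Its minimizer over weight vectors with at most $N$ nonzero components is asymptotically efficient when $\kappa$ times the sum of this cost and $N\log(eM/N)$ is negligible relative to the optimal loss. For selection with optimal loss of order $r_n$ and $\kappa=o(r_n^{1/2})$, the resulting condition $\kappa\log M=o(r_n)$ is necessary for any method. We also show that the exact oracle inequalities known for linear estimators do not extend to convex penalties: there are two such estimators against which every method has excess risk at least $n^{1/8-o(1)}$.
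\\
\\
\noindent{\it JEL classification}: C14; C22; C52
\\
\\
\noindent\textbf{KEY WORDS:} Asymptotic efficiency; Convex regularization; Feasible generalized least squares; Lipschitz estimators; Model averaging; Oracle inequality.
\end{abstract}

\section{\large Introduction}

This paper studies the choice of averaging weights when the estimators being averaged are nonlinear and the regression errors are serially correlated. Cheng, Ing and Yu (2015) showed that a Mallows criterion corrected for autocovariance chooses asymptotically efficient weights for feasible generalized least squares (FGLS) estimators of nested linear models. They pointed to large collections of non-nested models as the next problem. In that situation the estimators in common use, such as the lasso and its relatives, shape-restricted fits and low-rank fits, are nonlinear even when the error covariance matrix is known. We give a single criterion that is asymptotically efficient for all of them, and we determine how many such estimators can be handled by any method.

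For linear estimators the theory is well developed. Shibata (1981) and Li (1987) proved the efficiency of Mallows' $C_p$ for model selection, and Birg\'e and Massart (2001) obtained nonasymptotic bounds for arbitrary lists of linear models. Hansen (2007) proved efficiency for averaging over a discrete weight set. Continuous weights were treated by Wan, Zhang and Zou (2010), Zhang (2021) and Peng (2025). In a parallel line of work, Leung and Barron (2006) showed that $M$ least squares estimators can be combined with excess risk of order $\log M$ over the best of them. Dalalyan and Salmon (2012) and Bellec (2018) extended this to affine estimators. Recently, Peng (2026) found the minimax excess risk over the best convex combination of affine estimators.

Much less is known without linearity. Sample splitting, or its Gaussian version due to Nemirovski (2000), applies to any estimators, but it evaluates them on a smaller or noisier sample than the one observed. Their performance there can be very different. The data perturbation methods of Shen and Huang (2006), Tian (2020) and Oliveira, Lei and Tibshirani (2021) reduce this bias by making the perturbation small. Baraud, Giraud and Huet (2014) select among arbitrary estimators, but their bound has a leading constant larger than one and involves the dimensions of linear spaces that approximate the estimators. The closest work is that of Bellec and Zhang (2021), who select among Lipschitz estimators by Stein's unbiased risk estimate under independent Gaussian errors with known variance. Their remainder grows polynomially in $M$ and, in general, in $n$.

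Our criterion differs from these in one step. We add a small amount of noise to the responses, and then remove it again by shrinking the perturbed responses toward the estimator's own fitted values. The fitted values thus solve a fixed point equation. They are independent of a validation vector, and yet their loss is within a factor $1\pm O(\eps)$ of the loss of the original estimator at the {\it original} noise level, in every dimension. This leads to three results.

First, we obtain an oracle inequality for the realized loss over continuous weight sets, with leading constant $1+O(\eps)$. The remainder is proportional to $\kappa\log M$ for selection and to $\kappa M$ for the whole simplex, where $\kappa$ is the Lipschitz constant of the candidates, plus a term for estimating the covariance matrix. There are no conditions on the design or on the regression function. Second, the product $\kappa\log M$ is the exact threshold for efficient selection when $\kappa$ is of smaller order than the square root of the optimal loss. Third, the leading constant cannot be reduced to one without paying a power of $n$, even for two estimators with convex penalties. Hence the Leung--Barron inequality has no counterpart for this class. Unlike Cheng, Ing and Yu (2015), we assume normal errors. Remark 5 shows that moment conditions cannot replace normality at this level of generality.

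Section 2 introduces the criterion and gives the oracle inequality and the efficiency theorem. Section 3 contains the two lower bounds. Section 4 treats penalized FGLS estimators with a nonparametric covariance estimate, and Section 5 lists some open questions. The proofs are collected in the Appendix.

\section{\large The self-consistent validation criterion}

We observe
\begin{equation}\label{model}
y_t=\mu_t+e_t,\quad t=1,\ldots,n,
\end{equation}
or $Y=\mu+e$ in vector form. Any regressors are independent of $e$ and are conditioned upon, so $\mu$ is an arbitrary vector in $\R^n$. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|v\|_S^2=v'S^{-1}v$ for a positive definite matrix $S$.

\vspace{0.3cm}
\noindent{\bf Assumption 1.} $e\sim N(0,\Sigma_n)$ with $\Sigma_n$ positive definite. The estimator $\Sh$ of $\Sigma_n$ is a function of the data with values in a nonrandom finite set $\mathcal S_n$ of positive definite matrices.

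\vspace{0.3cm}
Finiteness is arranged by rounding; see Section 4. The cost of not knowing $\Sigma_n$ is measured by
\[
\delta_n=\|\Sh^{-1/2}\Sigma_n\Sh^{-1/2}-I\|,\qquad B_n=n\delta_n^2+\log|\mathcal S_n|.
\]
If $\Sigma_n$ is known, we take $\mathcal S_n=\{\Sigma_n\}$ and have $B_n=0$. The candidate estimators of $\mu$ are $f_m(Y;\Sh)$, $1\le m\le M$, where the maps $f_m(\cdot\,;S):\R^n\to\R^n$ may depend on the regressors.

\vspace{0.3cm}
\noindent{\bf Assumption 2.} For a known $\kappa\ge1$, all $m$, all $S\in\mathcal S_n$ and all $y,z\in\R^n$,
\[
\|f_m(y;S)-f_m(z;S)\|_S\le\kappa\|y-z\|_S .
\]

The main example is the penalized GLS estimator
\begin{equation}\label{prox}
f_m(y;S)=\arg\min_{v\in\R^n}\{\|y-v\|_S^2+h_m(v)\},
\end{equation}
where $h_m:\R^n\to(-\infty,\infty]$ is proper, convex and lower semicontinuous. It satisfies Assumption 2 with $\kappa=1$ (Moreau (1965)). The class \eqref{prox} contains the fitted values of GLS on any set of regressors, ridge regression, the lasso, the group lasso, trend filtering, nuclear norm regularization, and GLS over any closed convex set.

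For a nonempty $A\subset\{1,\ldots,M\}$, let $\mathcal H(A)$ be the set of $w\in[0,1]^M$ with $\sum_mw_m=1$ and $w_m=0$ for $m\notin A$. Put $f_w=\sum_mw_mf_m$. The generalized squared error loss of the averaging estimator is
\[
L_n^F(w)=\|f_w(Y;\Sh)-\mu\|_{\Sigma_n}^2 .
\]

To define the criterion, fix $0<\eps\le1/2$ and let $\vartheta\in(0,\pi/2)$ be given by $1-\cos\vartheta=\eps/\kappa$. Draw $Z\sim N(0,I_n)$ independently of the data. As in Nemirovski (2000), form
\[
U=Y+\tan\vartheta\;\Sh^{1/2}Z,\qquad V=Y-\cot\vartheta\;\Sh^{1/2}Z .
\]
Let $\tm_w$ be the solution of
\begin{equation}\label{fix}
\tm_w=f_w\Big(\big(1-\tfrac{\eps}{\kappa}\big)U+\tfrac{\eps}{\kappa}\,\tm_w\,;\ \Sh\Big).
\end{equation}
The right-hand side is a contraction in $\tm_w$ with constant $\eps$. Therefore the solution is unique, is continuous in $w$, and can be computed by iteration. The {\it self-consistent validation} (SCV) criterion is
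\begin{equation}\label{scv}
\hat C_n(w)=\|V-\tm_w\|_{\Sh}^2 .
\end{equation}
The following lemma explains the role of \eqref{fix}.

\begin{lem}
Let $Y^*=\mu+\cos\vartheta\;e+\sin\vartheta\;\Sh^{1/2}Z$. Under {\rm Assumptions 1 and 2}, for every weight vector $w$,
\begin{equation}\label{key}
\|\tm_w-f_w(Y^*;\Sh)\|_{\Sh}\le\eps\|\tm_w-\mu\|_{\Sh}.
\end{equation}
If $\Sh=\Sigma_n$, then $Y^*$ has the same distribution as $Y$, and $V\sim N(\mu,\Sigma_n/\sin^2\vartheta)$ is independent of $U$.
\end{lem}

Thus $\tm_w$, which is computed from the noisier vector $U$, behaves like the original estimator applied to an unobserved copy $Y^*$ of $Y$.

Let $\mathcal A$ be a family of nonempty subsets of $\{1,\ldots,M\}$, with complexities $\Delta(A)$ such that
\begin{equation}\label{kraft}
\Delta(A)\ge|A|,\qquad\sum_{A\in\mathcal A}\exp\{-\Delta(A)\}\le1 .
\end{equation}
Our main result says that $\hat C_n(w)$ estimates $L_n^F(w)$ uniformly in $w$, up to a term that does not depend on $w$.

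\begin{thm}
There is an absolute constant $C_0\ge1$ with the following property. Suppose that {\rm Assumptions 1 and 2} and \eqref{kraft} hold, $0<\eps\le1/(2C_0)$ and $t>0$. Then, with probability at least $1-4\exp(-t)-P(\delta_n>\eps)$, for all $A\in\mathcal A$ and $w\in\mathcal H(A)$,
\begin{equation}\label{unif}
\Big|\hat C_n(w)-\|V-\mu\|_{\Sh}^2-L_n^F(w)\Big|\le C_0\eps L_n^F(w)+\frac{C_0\kappa}{\eps^2}\{\Delta(A)+B_n+t\}.
\end{equation}
On the same event, any minimizer $(\hat A,\hat w)$ of $\hat C_n(w)+C_0\kappa\eps^{-2}\Delta(A)$ over $A\in\mathcal A$, $w\in\mathcal H(A)$ satisfies
\begin{equation}\label{oracle}
L_n^F(\hat w)\le\min_{A\in\mathcal A}\ \inf_{w\in\mathcal H(A)}\Big[(1+4C_0\eps)L_n^F(w)+\frac{4C_0\kappa}{\eps^2}\{\Delta(A)+B_n+t\}\Big].
\end{equation}
\end{thm}

\noindent{\bf Remark 1.} The perturbation serves only to choose the weights. Both sides of \eqref{oracle} refer to averages of the original estimators, computed from the observed $Y$. If $\Delta(A)$ is constant on $\mathcal A$, the penalty has no effect and $C_0$ is not needed to compute $\hat w$. The choice $\Delta(A)=2\sum_{m\in A}\log(m+1)$ satisfies \eqref{kraft} for the family of all nonempty subsets, and gives a bound free of $M$. When $\mathcal A$ consists of singletons, \eqref{oracle} is a bound of the Birg\'e--Massart type for arbitrary convex models and penalties, stated in terms of their actual losses.
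\\
\\
{\bf Remark 2.} For a single estimator of the form \eqref{prox}, the first-order condition shows that the solution of \eqref{fix} minimizes $\|U-v\|_{\Sh}^2+h_m(v)/\cos\vartheta$. This is the resolvent identity of convex analysis, and it means that one refit is enough. For FGLS on $k_m$ regressors, the mean of \eqref{scv} over $Z$ is
\[
\|Y-f_m(Y;\Sh)\|_{\Sh}^2+(2+\tan^2\vartheta)k_m+n\cot^2\vartheta .
\]
Apart from the last term, which is constant, this tends as $\vartheta\to0$ to the criterion of Cheng, Ing and Yu (2015) evaluated at that model. For general $f_m$, the argument of $f_w$ in \eqref{fix} resembles an implicit form of the denoising step of Song, Meng and Ermon (2021).
\\
\\
{\bf Remark 3.} The fixed point cannot be replaced by $f_w(U;\Sh)$. Take $\Sigma_n=I$, $\mu=0$ and $f(y)=(\|y\|-n^{1/2})u$ for a unit vector $u$. Then $f$ is 1-Lipschitz and $f(Y)$ has bounded risk, whereas the risk of $f(U)$ is of order $1+n\vartheta^4$. One would have to let $\vartheta$ decrease as a power of $n$, and the variance of $V$ would then grow as a power of $n$.

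\vspace{0.3cm}
We now turn to asymptotic efficiency. Let $\HN$ be the set of weight vectors with at most $N$ nonzero components, and let
\[
D_n=N\log(eM/N),\qquad\hat w_n=\arg\min_{w\in\HN}\hat C_n(w).
\]
The case $N=1$ is selection and the case $N=M$ is the whole simplex. All of $M$, $N$ and $\kappa$ may depend on $n$.

\begin{thm}
Suppose that {\rm Assumptions 1 and 2} hold and $B_n=O_p(b_n^2)$. Let $r_n\le n$ be a nonrandom sequence with
\begin{equation}\label{cond}
\kappa(D_n+b_n^2)=o(r_n),
\end{equation}
and use $\eps=\eps_n=\{\kappa(D_n+b_n^2)/r_n\}^{1/3}$. If $P(\inf_{w\in\HN}L_n^F(w)\ge cr_n)\to1$ for some $c>0$, then
\begin{equation}\label{aop}
\frac{L_n^F(\hat w_n)}{\inf_{w\in\HN}L_n^F(w)}=1+O_p(\eps_n).
\end{equation}
\end{thm}

\noindent{\bf Remark 4.} Only a lower bound $r_n$ for the optimal loss is needed to choose $\eps_n$. For the estimators \eqref{prox} with $\Sigma_n$ known, \eqref{cond} reads $\log M=o(r_n)$ for selection and $M=o(r_n)$ for the simplex. These are the conditions that the bounds of Bellec (2018) and Peng (2026, Theorem 2) give for affine estimators.
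\\
\\
{\bf Remark 5.} Theorem 2 fails for some bounded i.i.d. errors with known distribution. Let $e_t=\pm1$ with equal probabilities. Let $v$ be the 4-periodic function with $v(\pm1)=\mp1$ that is linear between consecutive odd integers, and let $f_\pm(y)=y\pm v(y)/2$ coordinatewise. Then $\kappa=3/2$. The loss of $f_+$ is $n/4$ when all $\mu_t\in4\mathbb Z$, and that of $f_-$ is $n/4$ when all $\mu_t\in4\mathbb Z+2$. Draw the $\mu_t$ independently and uniformly from $\{4,8,\ldots,4n^2\}$, and add 2 to all of them with probability $1/2$. With probability tending to one, the posterior distribution of $\mu$ is uniform on two points at distance $2n^{1/2}$. Every estimator therefore has loss at least $n$ with probability at least $1/2-o(1)$.

\section{\large Limits to averaging nonlinear estimators}

In this section $\Sigma_n$ is known, and we omit it from $f_m(\cdot\,;\Sigma_n)$. For an estimator $\hat\mu$, write $L(\hat\mu)=\|\hat\mu-\mu\|_{\Sigma_n}^2$ and $R(\hat\mu)=\E L(\hat\mu)$. The lower bounds apply to all estimators, including randomized ones and those that are not averages of the candidates.

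For selection, \eqref{cond} becomes $\kappa\log(eM)=o(r_n)$. The next theorem shows that this condition cannot be weakened.

\begin{thm}
Let $r_n\to\infty$, $r_n\le n/4$, $1\le\kappa=o(r_n^{1/2})$, and $\kappa\log M\ge cr_n$ for a constant $0<c\le1$. There are a constant $c'>0$ and candidates $f_1,\ldots,f_M$ satisfying {\rm Assumption 2} with the following property. For every sequence of estimators $\hat\mu$ there is a sequence of mean vectors along which
\[
P\Big(r_n\le\min_mL(f_m)\le2r_n\ \ {\rm and}\ \ L(\hat\mu)\ge(1+c')\min_mL(f_m)\Big)\to1 .
\]
\end{thm}

For affine estimators with bounded $\kappa$, one can achieve $R(\hat\mu)\le\min_mR(f_m)+O(\log M)$. It is natural to ask whether the factor $1+O(\eps)$ in \eqref{oracle} is an artifact of our method. It is not.

\begin{thm}
{\rm (i)} Under {\rm Assumptions 1 and 2}, let $\tm_m$ solve \eqref{fix} for the $m$th candidate, and let $\hat\mu$ be the average of the $\tm_m$ with weights proportional to $\exp(-\sin^2\vartheta\,\|V-\tm_m\|_{\Sigma_n}^2/4)$. Then, for all $\mu$,
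\begin{equation}\label{ew}
R(\hat\mu)\le(1-\eps)^{-2}\min_mR(f_m)+4\kappa\eps^{-1}\log M .
\end{equation}
{\rm (ii)} For every $\tau>0$ and all large $n$, there are two estimators $f_1,f_2$ of the form \eqref{prox} and a set $\Theta_n\subset\R^n$, on which both have risk at most $3n^{1/2}$, such that
\begin{equation}\label{low}
\inf_{\hat\mu}\sup_{\mu\in\Theta_n}\big[R(\hat\mu)-\min\{R(f_1),R(f_2)\}\big]\ge n^{1/8-\tau}.
\end{equation}
\end{thm}

\noindent{\bf Remark 6.} The proof of Theorem 3 uses the random spherical codes of Shannon (1959). A code whose rate is below capacity by order $1/\kappa$ has a $\kappa$-Lipschitz decoder, while a union of many such codes cannot be decoded. The proof of \eqref{low} uses a rank-one signal in a symmetric Gaussian matrix, just below the spectral threshold. That such signals cannot be detected consistently is familiar from spiked models; see Onatski, Moreira and Hallin (2013). We show that two priors of this kind can be indistinguishable although their Bayes estimators are far apart and essentially nonexpansive.

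\section{\large Asymptotic efficiency for penalized FGLS estimators}

Following Cheng, Ing and Yu (2015), we now compare the feasible procedure with the best average of the infeasible estimators that use $\Sigma_n$. Define
\[
L_n^*(w)=\|f_w(Y;\Sigma_n)-\mu\|_{\Sigma_n}^2,\qquad\xi_n=\inf_{w\in\HN}\E L_n^*(w),
\]
where the expectation is conditional on the regressors.

\begin{cor}
Let the candidates be given by \eqref{prox} with $h_m\ge0$ and $h_m(0)=0$. Suppose that {\rm Assumption 1} holds, $B_n=O_p(b_n^2)$ and $\|\mu\|_{\Sigma_n}^2=O_p(n)$. Let $r_n\le n$ satisfy $D_n+b_n^2=o(r_n)$ and $P(\xi_n\ge r_n)\to1$, and choose $\eps_n$ as in {\rm Theorem 2}. Then
\begin{equation}\label{aop2}
\frac{L_n^F(\hat w_n)}{\inf_{w\in\HN}L_n^*(w)}\to_p1 .
\end{equation}
\end{cor}

To verify the condition on $B_n$, consider the model
\begin{equation}\label{reg}
\mu_t=\sum_{j\ge1}\theta_jx_{tj},\qquad\sup_{t,j}\E x_{tj}^4<\infty,\qquad\lim_{d\to\infty}d\sum_{j\ge d}|\theta_j|=0,
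\end{equation}
where $\{e_t\}$ is a causal and invertible Gaussian ARMA process of unknown order. Regress $Y$ on the first $\lceil n^{1/4}\rceil$ regressors, and fit autoregressions of orders up to $q_n=\lceil(\log n)^{4/3}\rceil$ to the residuals. The banded Cholesky estimator of $\Sigma_n^{-1}$ is $\hat T'\hat D^{-1}\hat T$. Here $\hat T$ is the unit lower triangular band matrix of the fitted coefficients, and $\hat D$ is the diagonal matrix of the fitted innovation variances. Theorem 3 of Cheng, Ing and Yu (2015), with their $r=2$, states in this case that
\begin{equation}\label{ciy}
n\|\hat T'\hat D^{-1}\hat T-\Sigma_n^{-1}\|^2=O_p(q_n^3).
\end{equation}
Round each coefficient to the nearest multiple of $n^{-2}$ in $[-n,n]$, and each variance to the nearest multiple of $n^{-2}$ in $[n^{-2},n]$. Call the resulting matrix $\Sh^{-1}$.

\begin{cor}
In this setting, let the candidates be as in {\rm Corollary 1} and take $b_n=(\log n)^2$. If $r_n\le n$, $P(\xi_n\ge r_n)\to1$ and
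\[
N\log(eM/N)+(\log n)^4=o(r_n),
\]
then \eqref{aop2} holds.
\end{cor}

\noindent{\bf Remark 7.} Conclusion \eqref{aop2} has the form of (2.26) in Cheng, Ing and Yu (2015). There the errors may be non-Gaussian, but the models are linear and nested, $N$ is fixed, and the nonzero weights are bounded away from zero. Corollaries 1 and 2 need none of these restrictions on the models and weights.
\\
\\
{\bf Remark 8.} Continuous tuning parameters are also covered. Let $f_\lambda$ be \eqref{prox} with penalty $\lambda h$, where $h\ge0=h(0)$. The resolvent identity gives $\|f_\lambda(y;S)-f_{\lambda'}(y;S)\|_S\le|1-\lambda'/\lambda|\,\|y\|_S$. A geometric grid with ratio $1+1/n$ therefore approximates the path $\{f_\lambda:|\log\lambda|\le n\}$ to within $o_p(1)$, and it has $\log M=O(\log n)$. Hence SCV tunes any such regularizer efficiently, for any design, when $\log n+b_n^2=o(r_n)$.

\section{\large Concluding remarks}

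Under Gaussian time series errors, asymptotically efficient averaging does not require linear estimators. A Lipschitz condition suffices, and for $\kappa=o(r_n^{1/2})$ efficient selection among all such candidates is possible exactly when $\kappa\log M=o(r_n)$.

Several questions remain open. For two estimators of the form \eqref{prox} with best risk at most $r$, Theorem 4 places the minimax excess risk between $r^{1/4-o(1)}$ and $O(r^{1/2})$, and we have not determined the exponent. Remark 5 shows that a theory for non-Gaussian errors needs further conditions on the error distribution or on the design. Finally, estimators based on greedy variable selection are discontinuous. Since \eqref{unif} holds simultaneously, one may list all subset models, give a model with $k$ of $p$ regressors a complexity of order $k\log p$, and minimize only over the models that a greedy algorithm visits. Then \eqref{oracle} holds relative to those models. We have not addressed the conjecture of Cheng, Ing and Yu (2015) that the minimax rate is attained along such a path.

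\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\vspace{0.5cm}
\centerline{\bf\large APPENDIX}

\vspace{0.3cm}
\noindent
Throughout, $C$ denotes an absolute constant whose value may change from line to line. We use Dudley's entropy bound, Gaussian concentration and the Sudakov--Fernique inequality; see Adler and Taylor (2007). We also use Lemma 1 of Laurent and Massart (2000): if $x\sim N(0,G)$ and $u>0$, then
\begin{equation}\label{lm}
P\big(\|x\|^2\ge\tr G+2(u\,\tr G^2)^{1/2}+2u\|G\|\big)\le\exp(-u).
\end{equation}

\vspace{0.2cm}
\noindent{\it Proof of Lemma 1.} Since $\cos\vartheta\,U+(1-\cos\vartheta)\mu=Y^*$, equation \eqref{fix} can be written as
\begin{equation}\label{fix2}
\tm_w=f_w\big(Y^*+(\eps/\kappa)(\tm_w-\mu);\Sh\big).
\end{equation}
The map $f_w$ is $\kappa$-Lipschitz, so \eqref{key} follows. The other assertions follow by computing covariance matrices. \qed

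\vspace{0.3cm}
The proof of Theorem 1 needs a lemma that compares the losses at $Y$ and at $Y^*$. The distance between these vectors is of order $\vartheta n^{1/2}$, but the bound is free of $n$. The proof adapts the rotation argument of Maurey and Pisier; see Pisier (1986).

\begin{lem}
Let $F_1,\ldots,F_M:\R^n\to\R^n$ be $K$-Lipschitz and $F_w=\sum_mw_mF_m$. Let $g,Z$ be independent $N(0,I_n)$ vectors and $g_\phi=g\cos\phi+Z\sin\phi$. Assume \eqref{kraft}, and let $0<\vartheta\le\pi/2$ and $u>0$. With probability at least $1-\exp(-u)$, for all $A\in\mathcal A$ and $w\in\mathcal H(A)$,
\[
\big|\,\|F_w(g_\vartheta)\|-\|F_w(g)\|\,\big|\le2K\vartheta\{3\Delta(A)+u\}^{1/2}.
\]
\end{lem}

\noindent{\it Proof.} For each $\phi$, the vectors $g_\phi$ and $\dot g_\phi=-g\sin\phi+Z\cos\phi$ are independent $N(0,I_n)$. By the theorems of Rademacher and Fubini, almost surely the Jacobian matrices $J_m(\phi)$ of the $F_m$ at $g_\phi$ exist for almost every $\phi$, and $\|J_m(\phi)\|\le K$. Let $\Pi_A(\phi)$ be the orthogonal projection onto the span of $\{F_m(g_\phi):m\in A\}$, and put
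\[
H_A(\phi)=\max_{m\in A}\|\Pi_A(\phi)J_m(\phi)\dot g_\phi\|.
\]
For $w\in\mathcal H(A)$ the function $\phi\mapsto\|F_w(g_\phi)\|$ is Lipschitz. At almost every $\phi$, its derivative is either zero or the inner product of $\sum_mw_mJ_m(\phi)\dot g_\phi$ with a unit vector in that span. Hence the quantity to be bounded is at most $\int_0^\vartheta H_A(\phi)d\phi$, for all $w\in\mathcal H(A)$.

The matrix $\Pi_A(\phi)J_m(\phi)$ is a function of $g_\phi$, with rank at most $|A|$ and norm at most $K$. Since $\E\exp(\chi_k^2/4)=2^{k/2}$,
\[
\E\exp\{H_A^2(\phi)/(4K^2)\}\le|A|\,2^{|A|/2}\le\exp\{2\Delta(A)\}.
\]
By \eqref{kraft} and Markov's inequality, with probability at least $1-\exp(-u)$,
\[
\sum_{A\in\mathcal A}\frac1\vartheta\int_0^\vartheta\exp\Big\{\frac{H_A^2(\phi)}{4K^2}-3\Delta(A)\Big\}d\phi\le\exp(u).
\]
Jensen's inequality, applied to each summand, gives $\{\vartheta^{-1}\int_0^\vartheta H_A(\phi)d\phi\}^2\le4K^2\{3\Delta(A)+u\}$. \qed

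\vspace{0.3cm}
\noindent{\it Proof of Theorem 1.} Put $u=t+\log|\mathcal S_n|$. Fix $S\in\mathcal S_n$ such that $Q=S^{-1/2}\Sigma_nS^{-1/2}$ satisfies $\delta:=\|Q-I\|\le\eps$, and define all quantities with $S$ in place of $\Sh$. We show that, outside an event of probability $4\exp(-u)$, the left-hand side of \eqref{unif} is at most
\begin{equation}\label{goal}
C\eps L_n^F(w)+C\kappa\eps^{-2}\Gamma_A,\qquad\Gamma_A=\Delta(A)+n\delta^2+u,
\end{equation}
for all $A\in\mathcal A$ and $w\in\mathcal H(A)$. A union bound over $S$ then gives \eqref{unif}, however $\Sh$ depends on the data.

After the change of coordinates $y\mapsto S^{-1/2}y$, we may assume that $S=I$ and $e=Q^{1/2}g$, where $g\sim N(0,I_n)$ is independent of $Z$. We omit $S$ from the notation and write
\[
\rho(w)=\|f_w(Y)-\mu\|,\qquad\rho^*(w)=\|f_w(Y^*)-\mu\|,\qquad\tilde\rho(w)=\|\tm_w-\mu\|.
\]
Note that $\eps/\kappa\le\sin^2\vartheta\le2\eps/\kappa$ and $\vartheta\le(\pi/2)\sin\vartheta$. By \eqref{lm}, outside an event of probability $\exp(-u)$ we have $\|Z\|^2\le2n+3u$, and hence
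\begin{equation}\label{zb}
\delta^2\|Z\|^2\le3\Gamma_A .
\end{equation}

{\it Step 1: comparison of the losses.} By \eqref{key}, $|\tilde\rho(w)-\rho^*(w)|\le\eps\tilde\rho(w)$. Moreover,
\[
Y^*=\mu+Q^{1/2}g_\vartheta+\sin\vartheta\,(I-Q^{1/2})Z,\qquad\|I-Q^{1/2}\|\le\delta .
\]
Apply Lemma 2 to the $2\kappa$-Lipschitz maps $F_m(z)=f_m(\mu+Q^{1/2}z)-\mu$. Outside an event of probability $\exp(-u)$,
\[
|\rho^*(w)-\rho(w)|\le4\kappa\vartheta\{3\Delta(A)+u\}^{1/2}+\kappa\delta\|Z\|\sin\vartheta\le C(\kappa\eps\Gamma_A)^{1/2}.
\]
As $\eps\le1/2$, it follows that $|\tilde\rho(w)-\rho(w)|\le2\eps\rho(w)+C(\kappa\eps\Gamma_A)^{1/2}$. Also $|\rho^2(w)-L_n^F(w)|\le\delta L_n^F(w)\le\eps L_n^F(w)$. Using $2ab\le\eps a^2+b^2/\eps$, we obtain
\begin{equation}\label{s1}
|\tilde\rho^2(w)-L_n^F(w)|\le C\eps L_n^F(w)+C\kappa\Gamma_A .
\end{equation}

{\it Step 2: entropy of the fitted values.} Condition on $U$, which determines $Y^*$ and all the $\tm_w$. For $r>0$ let
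\[
T_A(r)=\{\tm_w-\mu:\ w\in\mathcal H(A),\ \tilde\rho(w)\le r\},
\]
and define a norm on $\R^A$ by
\[
|a|_r=\Big\|\sum_{m\in A}a_m\{f_m(Y^*)-\mu\}\Big\|+r\sum_{m\in A}|a_m| .
\]
Let $w,v\in\mathcal H(A)$ satisfy $\tilde\rho(w),\tilde\rho(v)\le r$, and let $y_w,y_v$ be the corresponding arguments in \eqref{fix2}. Since $\sum_m(w_m-v_m)=0$,
\begin{align*}
\tm_w-\tm_v={}&\{f_w(y_w)-f_w(y_v)\}+\sum_m(w_m-v_m)\{f_m(Y^*)-\mu\}\\
&+\sum_m(w_m-v_m)\{f_m(y_v)-f_m(Y^*)\}.
\end{align*}
The first term has norm at most $\eps\|\tm_w-\tm_v\|$, and $\|f_m(y_v)-f_m(Y^*)\|\le\eps r$. Hence $\|\tm_w-\tm_v\|\le2|w-v|_r$. Furthermore $|w|_r=\rho^*(w)+r\le3r$. By the volume argument in $(\R^A,|\cdot|_r)$, the set $T_A(r)$ can be covered by $(1+12r/s)^{|A|}$ Euclidean balls of radius $s$, for every $s>0$.

{\it Step 3: the validation error.} Write $V-\mu=\zeta+\zeta_0$, where
\[
\zeta=Q^{1/2}g-\cot\vartheta\;QZ,\qquad\zeta_0=\cot\vartheta\,(Q-I)Z .
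\]
The vector $\zeta$ is uncorrelated with $U=\mu+Q^{1/2}g+\tan\vartheta\,Z$, and hence independent of it. Its covariance matrix $Q+\cot^2\vartheta\,Q^2$ has norm at most $\sigma^2:=4\kappa/\eps$. By Step 2 and Dudley's bound, the conditional mean of $\sup_{z\in T_A(r)}|\zeta'z|$ is at most $C\sigma r|A|^{1/2}$. By Gaussian concentration and $|A|\le\Delta(A)$, there is an absolute constant $C_1$ such that, for each $r>0$ and $k\ge0$,
\begin{equation}\label{conc}
\sup_{z\in T_A(r)}|\zeta'z|\le C_1\sigma r\{\Delta(A)+u+k\}^{1/2}
\end{equation}
outside an event of probability $\exp\{-\Delta(A)-u-k\}$.

Use \eqref{conc} with $r=s_k=2^ks_0$ for $k=0,1,\ldots$, where $s_0=4C_1\sigma\{\Delta(A)+u\}^{1/2}/\eps$. The exceptional probabilities sum over $A$ and $k$ to at most $2\exp(-u)$. Since $\Delta(A)+u+k\le4^k\{\Delta(A)+u\}$, the right-hand side of \eqref{conc} is at most $\eps s_k^2/4$. The smallest $k$ with $\tilde\rho(w)\le s_k$ has $s_k^2\le4\tilde\rho^2(w)+s_0^2$. Consequently,
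\[
|\zeta'(\tm_w-\mu)|\le\eps\tilde\rho^2(w)+C\kappa\eps^{-2}\Gamma_A .
\]
By \eqref{zb}, $\|\zeta_0\|^2\le3\kappa\Gamma_A/\eps$, so the Cauchy--Schwarz inequality gives the same bound for $|\zeta_0'(\tm_w-\mu)|$. Now
\[
\hat C_n(w)-\|V-\mu\|^2=\tilde\rho^2(w)-2(\zeta+\zeta_0)'(\tm_w-\mu).
\]
These bounds and \eqref{s1} give \eqref{goal}, and \eqref{unif} follows.

Finally, apply \eqref{unif} to $(\hat A,\hat w)$ and to any $(A,w)$, and use the minimizing property. The terms in $\Delta(\hat A)$ cancel, leaving
\[
(1-C_0\eps)L_n^F(\hat w)\le(1+C_0\eps)L_n^F(w)+2C_0\kappa\eps^{-2}\{\Delta(A)+B_n+t\}.
\]
Since $C_0\eps\le1/2$, this implies \eqref{oracle}. \qed

\vspace{0.3cm}
\noindent{\it Proof of Theorem 2.} Let $\mathcal A$ consist of all subsets of size $N$, with $\Delta(A)=D_n$. Then \eqref{kraft} holds because $\binom MN\le(eM/N)^N$. Since $r_n\le n$, we have $\delta_n^2=O_p(b_n^2/n)=O_p(\eps_n^3)$, and so $P(\delta_n>\eps_n)\to0$. Also $\kappa\eps_n^{-2}(D_n+b_n^2)=\eps_nr_n$. Hence \eqref{oracle} gives
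\[
L_n^F(\hat w_n)\le(1+4C_0\eps_n)\inf_{w\in\HN}L_n^F(w)+O_p(\eps_nr_n),
\]
which implies \eqref{aop}. \qed

\vspace{0.3cm}
\noindent{\it Proof of Theorem 3.} We may assume $\Sigma_n=I$. Put $a=1/\kappa$, $d=\lfloor cr_n/6\rfloor$ and $d_1=\lfloor3r_n\rfloor$. Then $ad^{1/2}\to\infty$ and $d+d_1\le n$. We use a first block of $d$ coordinates and a second block of $d_1$ coordinates. On the remaining coordinates, $\mu$ and all candidates are zero. It suffices to construct a prior under which the stated event has probability tending to one.

Let
\[
M_0=\lceil\exp(6ad)\rceil\le M,\qquad K=\lceil2^{d/2}\exp(-5ad)\rceil ,
\]
so that $2^{d/2}\exp(ad)\le M_0K\le\exp(8d)$. Draw $M_0$ sets $\mathcal C_m$, each consisting of $K$ independent uniform points on the sphere of radius $d^{1/2}$ in $\R^d$. We use the standard bound that the cosine of the angle between a uniform point and a fixed direction exceeds $s\in(0,1)$ with probability at most $(1-s^2)^{(d-1)/2}$. The probability that two of the points are within distance $2\alpha d^{1/2}$ is then at most $\exp(16d)(2\alpha)^{d-1}$. This tends to zero for a small absolute constant $\alpha>0$.

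Under the prior, the first block $z_0$ of $\mu$ is uniform on the $M_0K$ points, and the second block is an independent $N(0,I_{d_1})$ vector. On the second block every candidate is $y/2$. On the first block, for $m\le M_0$, define $f_m$ as follows. If $K=1$, it is the single point of $\mathcal C_m$. Otherwise, give $z\in\mathcal C_m$ the score $y'z/d^{1/2}$, let $\hat z(y)$ be the point with the largest score, let $G(y)$ be the gap between the two largest scores, and put
\[
f_m(y)=\hat z(y)\min\{1,\ G(y)/(2ad^{1/2})\}.
\]
On each polyhedral cell where $\hat z$ is constant, $G$ is 2-Lipschitz, and $f_m$ vanishes on the boundaries of the cells. Hence $f_m$ is $\kappa$-Lipschitz. For $m>M_0$, let $f_m=f_1$.

Let $y=z_0+g$ be the first block of $Y$, and suppose $z_0\in\mathcal C_m$. We claim that $f_m(y)=z_0$ with probability tending to one. This is trivial if $K=1$. If $K\ge2$, then $a<0.07$. With probability tending to one, the score of $z_0$ is at least $(1-a)d^{1/2}$ and $\|y\|\le(1+a)(2d)^{1/2}$. Another point of $\mathcal C_m$ can then have score above $(1-3a)d^{1/2}$ only if its cosine with $y$ exceeds $(1-4a)/2^{1/2}$. The expected number of such points is at most
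\[
(K-1)\{(1+8a)/2\}^{(d-1)/2}\le2^{1/2}\exp(-ad)\to0 .
\]
This proves the claim on average over the random sets. We may therefore fix sets for which the claim holds and all points are at least $2\alpha d^{1/2}$ apart. The loss of every candidate on the second block is distributed as $\chi^2_{d_1}/2$, so
\begin{equation}\label{best}
\min_mL(f_m)=\tfrac32r_n+o_p(r_n).
\end{equation}

Now let $\hat\mu$ be any estimator. The log likelihood ratio of $N(z_0,I_d)$ to $N(0,2I_d)$ at $y$ equals
\[
(d/2)\log2-\|g\|^2/2+\|z_0+g\|^2/4=(d/2)\log2+O_p(d^{1/2}).
\]
It is therefore at most $(d/2)\log2+ad/2$ with probability tending to one. The first block of $\hat\mu$ is at distance less than $\alpha d^{1/2}$ from at most one of the $M_0K$ points. Changing measure to $N(0,2I_d)$ and summing over the points, we see that this point is $z_0$ with probability at most
\[
o(1)+\frac{2^{d/2}\exp(ad/2)}{M_0K}\le o(1)+\exp(-ad/2)\to0 .
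\]
On the second block, the posterior distribution is normal with covariance matrix $I/2$. By Anderson's inequality, the loss of $\hat\mu$ there is stochastically at least $\chi^2_{d_1}/2$. Thus $L(\hat\mu)\ge\frac32r_n+\alpha^2d-o_p(r_n)$. Together with \eqref{best}, this proves the theorem with $c'=\alpha^2c/10$. \qed

\vspace{0.3cm}
\noindent{\it Proof of Theorem 4.} Again assume $\Sigma_n=I$.

(i) Dalalyan and Tsybakov (2008), following Leung and Barron (2006), proved the following. If $V\sim N(\mu,\sigma^2I)$ and $v_1,\ldots,v_M$ are fixed vectors, their average with weights proportional to $\exp\{-\|V-v_m\|^2/(4\sigma^2)\}$ has risk at most $\min_m\|v_m-\mu\|^2+4\sigma^2\log M$. Apply this conditionally on $U$, with $\sigma^2=1/\sin^2\vartheta\le\kappa/\eps$. By Lemma 1, $\E\|\tm_m-\mu\|^2\le(1-\eps)^{-2}R(f_m)$, and \eqref{ew} follows.

(ii) Let $p$ be the largest integer with $p(p+1)/2\le n$. Identify the first $p(p+1)/2$ coordinates isometrically with the symmetric $p\times p$ matrices under the Frobenius norm $\|\cdot\|_F$. On the other coordinates, $\mu$ and both candidates are zero. The noise matrix $W$ has density proportional to $\exp(-\tr W^2/2)$. Put
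\[
\ell=(2p)^{1/2},\qquad\gamma=p^{\tau_0},\qquad z_1=\ell+2\gamma,\qquad z_2=z_1+1,
\]
where $\tau_0=\min\{\tau/2,1/10\}$. Let $\nu$ be $p$ times the semicircle distribution on $[-\ell,\ell]$. For $z>\ell$,
\begin{equation}\label{st}
\int\frac{d\nu(\lambda)}{z-\lambda}=z-(z^2-\ell^2)^{1/2},\qquad\int\frac{d\nu(\lambda)}{(z-\lambda)^2}=\frac{z}{(z^2-\ell^2)^{1/2}}-1 .
\end{equation}

{\it The candidates and the priors.} For $j=1,2$, let $f_j(Y)$ be obtained by applying
\[
\varphi_j(\lambda)=\frac1{2\max\{z_j-\lambda,\,1\}}
\]
to the eigenvalues of $Y$. As $\varphi_j$ is nondecreasing and 1-Lipschitz, $f_j$ is the gradient of a convex function and is nonexpansive in $\|\cdot\|_F$. These two properties characterize proximal maps (Moreau (1965)), so $f_j$ has the form \eqref{prox}. Let
\[
\Theta_n=\{xx'/2:\ x\in\R^p,\ \|x\|^2\le\ell\}.
\]
On $\Theta_n$ we have $\|\mu\|_F^2\le p/2$, and always $\|f_j\|_F^2\le p/4$. Hence $R(f_j)\le2p\le3n^{1/2}$.

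Let $\pi_j$ be the distribution of $\mu=xx'/2$ when $x$ has density proportional to
\[
\exp(\|x\|^4/8-z_j\|x\|^2/2)\,I_{\{\|x\|^2\le\ell\}},
\]
and let $P_j$ be the resulting marginal distribution of $Y$. The likelihood ratio of $\mu$ to $0$ is $\exp(x'Yx/2-\|x\|^4/8)$. Hence the density of $P_j$ with respect to the distribution of $W$ is a constant multiple of
\begin{equation}\label{marg}
\int_{\|x\|^2\le\ell}\exp\{-x'(z_jI-Y)x/2\}\,dx ,
\end{equation}
and the posterior density of $x$ is proportional to the integrand. Let $m_j(Y)$ be the posterior mean of $\mu$ under $\pi_j$.

{\it A set of high probability.} Let $\mathcal E$ be the set of symmetric matrices whose eigenvalues $\lambda_i$ satisfy
\[
\max_i\lambda_i\le\ell+\gamma,\qquad\sup_s\big|\#\{i:\lambda_i\le s\}-\nu((-\infty,s])\big|\le\gamma^{1/2}.
\]
We claim that $P(Y\notin\mathcal E)=O(p^{-2})$ uniformly on $\Theta_n$. The rigidity theorem of Erd\H{o}s, Yau and Yin (2012, Theorem 2.2) implies that, for any fixed $a,k>0$, the above supremum for $W$ exceeds $p^a$ with probability $O(p^{-k})$. Adding a matrix of rank one changes the counting function by at most one. This takes care of the second condition.

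For the first, write $\mu=\theta v_0v_0'$ with $\|v_0\|=1$ and $0\le\theta\le(p/2)^{1/2}$. For unit vectors $v_1,v_2$,
\[
\E(v_1'Wv_1-v_2'Wv_2)^2=2\{1-(v_1'v_2)^2\}\le2\|v_1-v_2\|^2 .
\]
With $g\sim N(0,I_p)$, the Sudakov--Fernique inequality for processes with equal means and the bound $(1-s^2)^{1/2}\le1-s^2/2$ give
\begin{align*}
\E\lambda_{\max}(Y)&\le\E\max_{\|v\|=1}\{\theta(v_0'v)^2+2^{1/2}g'v\}\\
&\le C+\E\max_{0\le s\le1}\{\theta s^2+2^{1/2}\|g\|(1-s^2/2)\}\le\ell+C .
\end{align*}
Since $\lambda_{\max}$ is 1-Lipschitz, Gaussian concentration completes the proof of the claim.

{\it Calculations on $\mathcal E$.} The following estimates hold uniformly for $Y\in\mathcal E$ and large $p$. If $\psi$ is positive and increasing on $(-\infty,\ell+\gamma]$, integration by parts gives
\begin{equation}\label{lin}
\Big|\sum_i\psi(\lambda_i)-\int\psi\,d\nu\Big|\le\gamma^{1/2}\psi(\ell+\gamma).
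\end{equation}
The matrix $G_j=(z_jI-Y)^{-1}$ is positive definite with $\|G_j\|\le1/\gamma$, and $f_j(Y)=G_j/2$. By \eqref{st} and \eqref{lin},
\[
\tr G_j\le\ell-(\ell\gamma)^{1/2},\qquad\tr G_j^2\le C(\ell/\gamma)^{1/2}.
\]
Thus \eqref{lm} with $u=\gamma$ shows that $N(0,G_j)$ gives probability at most $\exp(-\gamma)$ to $\{\|x\|^2>\ell\}$. The posterior distribution of $x$ is $N(0,G_j)$ conditioned on the complement of this event. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bayes}
\|m_j(Y)-f_j(Y)\|_F\le C\ell\exp(-\gamma/2)=o(1).
\end{equation}
Likewise, \eqref{marg} equals $(2\pi)^{p/2}(\det G_j)^{1/2}\{1+o(1)\}$. Apply \eqref{lin} to $\psi(\lambda)=\log\{1+1/(z_1-\lambda)\}$, for which $\psi(\ell+\gamma)\le1/\gamma$. This shows that $\log(dP_1/dP_2)=c_p+o(1)$ on $\mathcal E$ for a nonrandom $c_p$. Since $P_1(\mathcal E)\to1$ and $P_2(\mathcal E)\to1$, we must have $c_p\to0$. Therefore
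\begin{equation}\label{lr}
dP_1/dP_2=1+o(1)\quad\mbox{on }\mathcal E .
\end{equation}
Finally, the number of eigenvalues above $\ell-\gamma$ is at least $C^{-1}p(\gamma/\ell)^{3/2}-\gamma^{1/2}$, which is of order $p^{1/4}\gamma^{3/2}$. Hence
\begin{equation}\label{sep}
\|f_1(Y)-f_2(Y)\|_F^2=\frac14\sum_i\frac1{(z_1-\lambda_i)^2(z_2-\lambda_i)^2}\ge C^{-1}p^{1/4}\gamma^{-5/2}.
\end{equation}

{\it Conclusion.} Let $J$ be uniform on $\{1,2\}$, draw $\mu$ from $\pi_J$, and put $u_j=P(J=j\mid Y)$. For any $\hat\mu$, the supremum in \eqref{low} is at least
\begin{align*}
\E\|\hat\mu-\mu\|_F^2-\E\|f_J-\mu\|_F^2&=\E\|\hat\mu-m_J\|_F^2-\E\|f_J-m_J\|_F^2\\
&\ge\E\big(u_1u_2\|m_1-m_2\|_F^2\big)-\E\|f_J-m_J\|_F^2 .
\end{align*}
The last term is $o(1)$, by \eqref{bayes} on $\mathcal E$ and the bound $\|f_j-m_j\|_F^2\le2p$ off $\mathcal E$. By \eqref{bayes}--\eqref{sep}, the first term is at least $C^{-1}p^{1/4-5\tau_0/2}$. Since $p$ is of order $n^{1/2}$ and $\tau_0\le\tau/2$, \eqref{low} follows. \qed

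\vspace{0.3cm}
\noindent{\it Proof of Corollary 1.} Work in coordinates in which $\Sigma_n=I$, so that $\|\Sh^{-1}-I\|=\delta_n$. Let $v=f_m(Y;I)$ and $\hat v=f_m(Y;\Sh)$. The first-order conditions for \eqref{prox} and the monotonicity of the subdifferential of $h_m$ give
\[
(\hat v-v)'\{\Sh^{-1}(Y-\hat v)-(Y-v)\}\ge0 .
\]
Hence $(1-\delta_n)\|\hat v-v\|\le\delta_n\|Y-v\|\le\delta_n\|Y\|$, where the last step uses $h_m\ge0=h_m(0)$. Since $\|Y\|^2=O_p(n)$,
\begin{equation}\label{FL}
\sup_w\big|L_n^F(w)^{1/2}-L_n^*(w)^{1/2}\big|=O_p(b_n)=o_p(r_n^{1/2}).
\end{equation}
Next, let $F_m(z)=f_m(\mu+z;I)-\mu$, and let $w^0$ minimize $L_n^*(w)=\|F_w(e)\|^2$ over $\HN$. Lemma 2 with $\vartheta=\pi/2$ gives $\|F_{w^0}(e)\|\ge\|F_{w^0}(Z)\|-O_p(D_n^{1/2})$. Given $e$, the variable $\|F_{w^0}(Z)\|$ has second moment at least $\xi_n$. Its variance is at most one by the Gaussian Poincar\'e inequality. Thus $\inf_wL_n^*(w)\ge\{1-o_p(1)\}r_n$. By \eqref{FL}, $\inf_wL_n^F(w)/\inf_wL_n^*(w)\to_p1$. Theorem 2 now applies with $\kappa=1$ and gives \eqref{aop2}. \qed

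\vspace{0.3cm}
\noindent{\it Proof of Corollary 2.} The eigenvalues of $\Sigma_n$ are bounded away from zero and infinity, so \eqref{reg} gives $\|\mu\|_{\Sigma_n}^2=O_p(n)$. By \eqref{ciy}, the eigenvalues of the unrounded covariance estimate are also bounded away from zero and infinity with probability tending to one. The entries of $\hat D$ are conditional variances under that matrix, and so lie between its extreme eigenvalues. Hence $\|\hat D\|$, $\|\hat D^{-1}\|$ and $\|\hat T\|$ are $O_p(1)$, and rounding changes $\hat T'\hat D^{-1}\hat T$ by $O_p(q_nn^{-2})$ in norm. It follows that
\[
n\delta_n^2\le n\|\Sigma_n\|^2\|\Sh^{-1}-\Sigma_n^{-1}\|^2=O_p(q_n^3).
\]
The matrix $\Sh$ is determined by at most $(q_n+1)^2$ rounded numbers, so $\log|\mathcal S_n|=O(q_n^2\log n)$. Thus $B_n=O_p\{(\log n)^4\}$, and Corollary 1 applies. \qed

\vspace{0.5cm}
\centerline{\bf\large REFERENCES}

\begin{itemize}
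\item[] R. J. Adler and J. E. Taylor (2007). \textit{Random Fields and Geometry}. Springer, New York.

\item[] Y. Baraud, C. Giraud and S. Huet (2014). Estimator selection in the Gaussian setting. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{50} 1092--1119.

\item[] P. C. Bellec (2018). Optimal bounds for aggregation of affine estimators. \textit{Ann. Statist.} \textbf{46} 30--59.

\item[] P. C. Bellec and C.-H. Zhang (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \textit{Ann. Statist.} \textbf{49} 1864--1903.

\item[] L. Birg\'e and P. Massart (2001). Gaussian model selection. \textit{J. Eur. Math. Soc.} \textbf{3} 203--268.

\item[] T.-C. F. Cheng, C.-K. Ing and S.-H. Yu (2015). Toward optimal model averaging in regression models with time series errors. \textit{J. Economet.} \textbf{189} 321--334.

\item[] A. S. Dalalyan and J. Salmon (2012). Sharp oracle inequalities for aggregation of affine estimators. \textit{Ann. Statist.} \textbf{40} 2327--2355.

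\item[] A. S. Dalalyan and A. B. Tsybakov (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. \textit{Mach. Learn.} \textbf{72} 39--61.

\item[] L. Erd\H{o}s, H.-T. Yau and J. Yin (2012). Rigidity of eigenvalues of generalized Wigner matrices. \textit{Adv. Math.} \textbf{229} 1435--1515.

\item[] B. E. Hansen (2007). Least squares model averaging. \textit{Econometrica} \textbf{75} 1175--1189.

\item[] B. Laurent and P. Massart (2000). Adaptive estimation of a quadratic functional by model selection. \textit{Ann. Statist.} \textbf{28} 1302--1338.

\item[] G. Leung and A. R. Barron (2006). Information theory and mixing least-squares regressions. \textit{IEEE Trans. Information Theory} \textbf{52} 3396--3410.

\item[] K.-C. Li (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. \textit{Ann. Statist.} \textbf{15} 958--975.

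\item[] J.-J. Moreau (1965). Proximit\'e et dualit\'e dans un espace hilbertien. \textit{Bull. Soc. Math. France} \textbf{93} 273--299.

\item[] A. Nemirovski (2000). Topics in non-parametric statistics. \textit{Lecture Notes in Math.} \textbf{1738} 85--277.

\item[] N. L. Oliveira, J. Lei and R. J. Tibshirani (2021). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447.

\item[] A. Onatski, M. J. Moreira and M. Hallin (2013). Asymptotic power of sphericity tests for high-dimensional data. \textit{Ann. Statist.} \textbf{41} 1204--1231.

\item[] J. Peng (2025). Mallows-type model averaging: non-asymptotic analysis and all-subset combination. arXiv:2505.02637.

\item[] J. Peng (2026). Optimal rates for aggregation of affine estimators. arXiv:2609.07166.

\item[] G. Pisier (1986). Probabilistic methods in the geometry of Banach spaces. \textit{Lecture Notes in Math.} \textbf{1206} 167--241.

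\item[] C. E. Shannon (1959). Probability of error for optimal codes in a Gaussian channel. \textit{Bell System Tech. J.} \textbf{38} 611--656.

\item[] X. Shen and H.-C. Huang (2006). Optimal model assessment, selection, and combination. \textit{J. Amer. Statist. Assoc.} \textbf{101} 554--568.

\item[] R. Shibata (1981). An optimal selection of regression variables. \textit{Biometrika} \textbf{68} 45--54.

\item[] J. Song, C. Meng and S. Ermon (2021). Denoising diffusion implicit models. \textit{International Conference on Learning Representations}.

\item[] X. Tian (2020). Prediction error after model search. \textit{Ann. Statist.} \textbf{48} 763--784.

\item[] A. T. K. Wan, X. Zhang and G. Zou (2010). Least squares model averaging by Mallows criterion. \textit{J. Economet.} \textbf{156} 277--283.

\item[] X. Zhang (2021). A new study on asymptotic optimality of least squares model averaging. \textit{Economet. Theory} \textbf{37} 388--407.
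\end{itemize}

\end{document}
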